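\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[unicode]{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title[Second-order Sobolev inequalities and volume non-collapsing]{Second-order Sobolev inequalities and volume non-collapsing: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbosa and Krist\'aly showed that, under two additional hypotheses, a second-order Sobolev inequality on a complete open manifold with nonnegative Ricci curvature forces an explicit Euclidean lower bound on the volume of every geodesic ball. We give a short proof which needs neither hypothesis. Yau's Liouville theorem transfers the Sobolev inequality to the Euclidean extremal profile, and Chebyshev's integral inequality turns the result into a lower bound for the volume density. No differential inequality has to be integrated, no Green function or cut-off function with controlled Laplacian is used, and manifolds with zero asymptotic volume ratio need no separate treatment.
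\end{abstract}

\maketitle

\section{Introduction}

On a complete manifold with nonnegative Ricci curvature, the constant in a Sobolev inequality controls the volume of balls from below. For first-order inequalities this goes back to Ledoux \cite{Ledoux} and Xia \cite{Xia}, who compared a differential inequality with a differential equation coming from the Euclidean extremals. Their argument has since been shortened in two ways. Pigola and Veronelli \cite{PV} noticed that the extremal profile, composed with the distance function, is a subsolution of the Euclidean equation. Carron \cite{Carron} and Krist\'aly \cite{K-OT,K-vol} obtained the volume bound from the behaviour of such test functions at large scales.

This note concerns the second-order problem. Let $(M,g)$ be a complete open (i.e., connected, noncompact and without boundary) Riemannian manifold of dimension $n\geq 5$. We write $\Delta_g$ for its Laplace--Beltrami operator, $B(x,r)$ for its geodesic balls, and $2^\sharp=\frac{2n}{n-4}$. For $C>0$, consider the inequality
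$$
\left(\int_M|u|^{2^{\sharp}}\dd v_g\right)^{\frac{2}{2^{\sharp}}}\leq
C\int_M(\Delta_gu)^2\,\dd v_g,\quad \forall u\in C^{\infty}_0(M). \eqno{({\bf SSI})_C}
$$
In $\R^n$ the best constant is
\begin{equation}\label{K0}
K_0=\left[\pi^2n(n-4)(n^2-4)\right]^{-1}\left(\frac{\Gamma(n)}{\Gamma(\frac{n}{2})}\right)^{4/n},
\end{equation}
with extremal function $(1+|y|^2)^{\frac{4-n}{2}}$; see Edmunds, Fortunato and Jannelli \cite{EFJ} and Lieb \cite{Lieb}. Our purpose is to give a short proof of the following theorem, in which $\omega_n$ denotes the volume of the unit ball of $\R^n$.

\begin{teor}\label{main}
Let $(M,g)$ be a complete open Riemannian manifold of dimension $n\geq5$ with nonnegative Ricci curvature. If $({\bf SSI})_C$ holds for some $C>0$, then
\begin{itemize}
\item[(i)] $C\geq K_0;$
\item[(ii)] ${\rm vol}_g[B(x,r)]\geq (C^{-1}K_0)^{\frac n4}\omega_nr^n$ for all $x\in M$ and $r>0$.
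\end{itemize}
\end{teor}

\begin{remark}\rm
Theorem \ref{main} contains the main result of Barbosa and Krist\'aly \cite[Theorem 1.1]{BK}. They assume in addition that $\rho\Delta_g\rho\geq n-5$ for the distance $\rho$ from some point and, in (ii), that $C\leq\frac{n+2}{n-2}K_0$. The removal of these hypotheses is not new. Let
$$\theta=\lim_{r\to\infty}\frac{{\rm vol}_g[B(x,r)]}{\omega_nr^n}$$
be the asymptotic volume ratio. For $\theta>0$, Farkas and Kaj\'ant\'o \cite[Theorem 1.1 and Proposition 3.1]{FK} proved $({\bf SSI})_C$ with $C=\theta^{-4/n}K_0$ and studied its sharpness. Li, Wu and Zhou \cite[Theorem 1.4]{LWZ} determined the best constant for every $\theta\geq0$, and their formula implies Theorem \ref{main}. What we offer is a simpler proof.
\end{remark}

The closest earlier argument is that of \cite[\S 7.2]{LWZ}. It treats $\theta=0$ by means of cut-off functions with controlled Laplacian, and $\theta>0$ by means of Green potentials, the Euclidean extremal and the weak inequality $\Delta_g\rho^2\leq2n$. Our Step 1 shares the subsolution idea with \cite{PV} and \cite{LWZ}, and the passage to a potential with \cite{LWZ}. We obtain both the potential and the comparison with it from a single Liouville theorem.

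The main simplification is Step 2. The two sides of the Sobolev inequality become two averages of the same monotone volume density, and Chebyshev's inequality orders these averages. One can therefore cancel before taking any limit. This gives (i) at once and (ii) by scaling, with no distinction of cases.

\section{Proof of Theorem \ref{main}}

Let $(M,g)$ be as in Theorem \ref{main}. Fix any $x\in M$, let $\rho$ be the distance from $x$, and let $\|\cdot\|_p$ be the norm of $L^p(M)$. Differential equations and inequalities are understood in the sense of distributions. For locally Lipschitz functions they may be tested against nonnegative Lipschitz functions with compact support.

We use three classical consequences of nonnegative Ricci curvature; see \cite[Chapter III]{Chavel}, \cite[Chapter I]{SY} and \cite{Yau}.

\begin{itemize}
\item[(A)] {\it Bishop comparison.} There is a non-increasing function $J:(0,\infty)\to[0,1]$ such that, for every Borel function $f\geq0$,
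$$\int_Mf(\rho)\,\dd v_g=\int_{\R^n}f(|y|)J(|y|)\,\dd y.$$
Namely, $J(t)$ is the mean over unit vectors $\xi\in T_xM$ of the Jacobian of $\exp_x$ at $t\xi$, this Jacobian being replaced by $0$ from the cut point on.
\item[(B)] {\it Laplacian comparison.} $\Delta_g\rho^2\leq 2n$ on $M$.
\item[(C)] {\it Yau's Liouville theorem.} If $2\leq p<\infty$, $f\in L^p(M)$ is locally Lipschitz and $\Delta_gf\geq0$, then $f\leq0$.
\end{itemize}

Since (C) is often stated for smooth functions only, we recall its proof. Put $u=f_+$ and $\eta=(1-\rho/R)_+$, and test $\Delta_gf\geq0$ against $\eta^2u^{p-1}$. By the Cauchy--Schwarz inequality,
$$(p-1)^2\int_M\eta^2u^{p-2}|\nabla_gu|^2\,\dd v_g\leq4\int_Mu^p|\nabla_g\eta|^2\,\dd v_g\leq\frac{4}{R^2}\|f\|_p^p.$$
Letting $R\to\infty$ shows that $u$ is constant. A complete open manifold with nonnegative Ricci curvature has infinite volume (Calabi and Yau, see \cite{Yau}), so $u=0$.

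We also use interior elliptic regularity: a locally integrable function with bounded Laplacian has a $C^1$ representative.

Finally, for $t\geq0$ set
$$U(t)=(1+t^2)^{\frac{4-n}{2}},\qquad H(t)=(n-4)(n+2t^2)(1+t^2)^{-\frac n2}.$$
Then $-\Delta[U(|y|)]=H(|y|)$ in $\R^n$, and the equality case of the Euclidean inequality reads
\begin{equation}\label{euclid}
\left(\int_{\R^n}U(|y|)^{2^\sharp}\dd y\right)^{\frac{n-4}{n}}=K_0\int_{\R^n}H(|y|)^2\,\dd y.
\end{equation}
This can also be checked from \eqref{K0} with Beta integrals: the integral on the left equals $m=\pi^{n/2}\Gamma(\frac n2)/\Gamma(n)$, and the one on the right equals $n(n-4)(n^2-4)m$.

\medskip

{\bf Step 1.} {\it The Sobolev inequality for the extremal profile.} By (A), we have $w:=U(\rho)\in L^{2^\sharp}(M)$ and $h:=H(\rho)\in L^2(M)$. We show that
\begin{equation}\label{profile}
\|w\|_{2^\sharp}^2\leq C\|h\|_2^2.
\end{equation}

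Write $w=\Phi(\rho^2)$ with $\Phi(s)=(1+s)^{\frac{4-n}{2}}$. Since $\Phi'<0$ and $|\nabla_g\rho|=1$ a.e., testing (B) against $-\Phi'(\rho^2)\psi$, where $0\leq\psi\in C_0^\infty(M)$, gives
\begin{equation}\label{sub}
-\Delta_gw\leq-2n\Phi'(\rho^2)-4\rho^2\Phi''(\rho^2)=h.
\end{equation}

The space $\Delta_gC_0^\infty(M)$ is dense in $L^2(M)$: a function $f$ orthogonal to it is harmonic, hence zero by (C) applied to $\pm f$. Choose $u_j\in C_0^\infty(M)$ with $-\Delta_gu_j\to h$ in $L^2(M)$. By $({\bf SSI})_C$, the sequence $(u_j)$ is Cauchy in $L^{2^\sharp}(M)$, and its limit $v$ satisfies
$$-\Delta_gv=h,\qquad\|v\|_{2^\sharp}^2\leq C\|h\|_2^2.$$
As $h$ is bounded, $v$ is of class $C^1$. Thus $w-v\in L^{2^\sharp}(M)$ is locally Lipschitz, and $\Delta_g(w-v)\geq0$ by \eqref{sub}. Now (C) gives $0<w\leq v$, and \eqref{profile} follows.

\medskip

{\bf Step 2.} {\it Cancellation via Chebyshev's inequality.} Let $\mu$ and $\nu$ be the probability measures on $\R^n$ with densities proportional to $U(|y|)^{2^\sharp}$ and $H(|y|)^2$, respectively, and put
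$$a=\int_{\R^n}J(|y|)\,\dd\mu,\qquad b=\int_{\R^n}J(|y|)\,\dd\nu.$$
By (A), $a$ is a positive multiple of $\int_Mw^{2^\sharp}\dd v_g$, so $a>0$. Dividing \eqref{profile} by \eqref{euclid} and using (A), we get
\begin{equation}\label{ab}
a^{1-\frac4n}\leq\frac{C}{K_0}\,b.
\end{equation}

Since $U(t)^{2^\sharp}=(1+t^2)^{-n}$, we have $\dd\nu=q(|y|)\,\dd\mu$, where $q(t)$ is a positive multiple of $(n+2t^2)^2$. The $\mu$-mean of $q(|y|)$ is $1$, so $q(t_0)=1$ for some $t_0>0$. As $q$ is increasing and $J$ is non-increasing,
$$b-a=\int_{\R^n}\big(J(|y|)-J(t_0)\big)\big(q(|y|)-1\big)\,\dd\mu\leq0.$$
We may therefore replace $b$ by $a$ in \eqref{ab} and cancel, which yields
\begin{equation}\label{key}
(C^{-1}K_0)^{\frac n4}\leq\int_{\R^n}J(|y|)\,\dd\mu.
\end{equation}
Since $J\leq1$, this proves (i).

\medskip

{\bf Step 3.} {\it Scaling.} For $R>0$, the metric $R^{-2}g$ is complete and has nonnegative Ricci curvature. It satisfies $({\bf SSI})_C$ with the same $C$, because both sides are multiplied by $R^{4-n}$. Its density in (A) is $t\mapsto J(Rt)$. Hence, by \eqref{key} and dominated convergence,
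$$(C^{-1}K_0)^{\frac n4}\leq\lim_{R\to\infty}\int_{\R^n}J(R|y|)\,\dd\mu=\inf J.$$
Consequently, for every $r>0$,
$${\rm vol}_g[B(x,r)]=\int_{|y|<r}J(|y|)\,\dd y\geq(C^{-1}K_0)^{\frac n4}\omega_nr^n.$$
The point $x$ was arbitrary, so (ii) is proved. \hfill$\square$

\section{Final remarks}

\noindent We close by indicating where the savings come from.

(a) In \cite{BK} the function $w$ is itself inserted into $({\bf SSI})_C$. This calls for the two-sided bound $|\Delta_gw|\leq h$, which is the role of the condition $\rho\Delta_g\rho\geq n-5$. Step 1 needs only the one-sided bound \eqref{sub}, which always holds, also across the cut locus. The restriction $C\leq\frac{n+2}{n-2}K_0$ arises in \cite{BK} from the comparison of a differential inequality with a differential equation. That comparison, the asymptotic analysis at small scales and the separate local argument for (i) are all replaced here by the inequality $b\leq a$.

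(b) If one rescales \eqref{ab} and passes to the limit without using $b\leq a$, one finds only $\theta^{1-\frac4n}\leq CK_0^{-1}\theta$, which says nothing when $\theta=0$. A proof by large-scale asymptotics thus needs a second argument to exclude this case. In \cite[\S 7.2]{LWZ} it is supplied by cut-off functions with Laplacian of size $O(R^{-2})$, whose existence is a nontrivial theorem in its own right. In the proof above, the only cut-off function is $(1-\rho/R)_+$, and the only positivity required is $a>0$. (Only extracts of \cite{FK} and \cite{LWZ} were available to us, and our description of those papers is based on them. The proof above uses neither.)

(c) The rigidity statements of \cite[Theorem 1.2]{BK} depend on the Sobolev inequality only through the volume bound, so they follow from Theorem \ref{main} as they do there. For instance, if $C=K_0$, then (ii) and (A) show that every ball has Euclidean volume. By the equality case of the Bishop--Gromov theorem, $(M,g)$ is then isometric to $\R^n$.

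\begin{thebibliography}{99}

\bibitem{BK} E. Barbosa, A. Krist\'aly, Second-order Sobolev inequalities on a class of Riemannian manifolds with nonnegative Ricci curvature. {\it Bull. Lond. Math. Soc.} 50 (2018), 35--45; arXiv:1608.04061.

\bibitem{Carron} G. Carron, In\'egalit\'e de Sobolev et volume asymptotique. arXiv:1107.5887.

\bibitem{Chavel} I. Chavel, {\it Riemannian Geometry: A Modern Introduction}, 2nd ed. Cambridge University Press, 2006.

\bibitem{EFJ} D. E. Edmunds, D. Fortunato, E. Jannelli, Critical exponents, critical dimensions and the biharmonic operator. {\it Arch. Rational Mech. Anal.} 112 (1990), 269--289.

\bibitem{FK} C. Farkas, S. Kaj\'ant\'o, Higher-order Sobolev and Rellich inequalities via iterated Talenti's principle. arXiv:2509.19198.

\bibitem{K-OT} A. Krist\'aly, Sharp Sobolev inequalities on noncompact Riemannian manifolds with ${\sf Ric}\geq0$ via optimal transport theory. arXiv:2307.03527.

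\bibitem{K-vol} A. Krist\'aly, Volume growths versus Sobolev inequalities. arXiv:2501.16199.

\bibitem{Ledoux} M. Ledoux, On manifolds with non-negative Ricci curvature and Sobolev inequalities. {\it Comm. Anal. Geom.} 7 (1999), 347--353.

\bibitem{LWZ} H. Li, T. Wu, X. Zhou, Classification of solutions to a critical fourth-order equation on complete non-compact manifolds. arXiv:2609.07657.

\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities. {\it Ann. of Math.} 118 (1983), 349--374.

\bibitem{PV} S. Pigola, G. Veronelli, An alternative proof of a rigidity theorem for the sharp Sobolev constant. arXiv:1002.0756.

\bibitem{SY} R. Schoen, S.-T. Yau, {\it Lectures on Differential Geometry}. International Press, 1994.

\bibitem{Xia} C. Xia, Complete manifolds with nonnegative Ricci curvature and almost best Sobolev constant. {\it Illinois J. Math.} 45 (2001), 1253--1259.

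\bibitem{Yau} S.-T. Yau, Some function-theoretic properties of complete Riemannian manifold and their applications to geometry. {\it Indiana Univ. Math. J.} 25 (1976), 659--670.

\end{thebibliography}

\end{document}
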